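\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{\textbf{Unbounded motions of an isochronous oscillator\\ forced at an irrational frequency}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
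The asymmetric oscillator $\ddot x+ax^+-bx^-=p(t)$ can have unbounded solutions when its free period is commensurable with the period of $p$. In the incommensurable case the known theorems give boundedness, under additional hypotheses. We show that incommensurability alone is not enough. For a dense set of parameters $(a,b)$ with an irrational ratio of periods, there is a $C^\infty$ periodic forcing for which almost every large solution is unbounded. The ratio is a Liouville number satisfying Bruno's condition. No such forcing exists when the ratio is Diophantine.
\end{abstract}

\section{Introduction}

Let $a\neq b$ be positive numbers and let $p$ be $2\pi$-periodic. The equation
\begin{equation}\label{osc}
\ddot x+ax^+-bx^-=p(t),\qquad x^\pm=\max\{\pm x,0\},
\end{equation}
is the basic example of a forced nonlinear isochronous oscillator. For $p=0$ every non-trivial motion has period $2\pi\omega$, where
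\[
\omega=\frac12\Big(\frac1{\sqrt a}+\frac1{\sqrt b}\Big).
\]
Littlewood's problem \cite{Lit} asks whether $|x(t)|+|\dot x(t)|$ is bounded along every solution.

A periodic force can produce unbounded motions of a harmonic oscillator only if the two periods are commensurable. Ortega and Rojas \cite{OR} extended the theory of this resonance to nonlinear isochronous centers forced with their own period. For equation \eqref{osc} with rational $\omega$ much is known. After the first boundedness theorem of Ortega \cite{O96}, Liu \cite{Liu} proved boundedness when a certain average of $p$ along the free motions has no zeros, and Alonso and Ortega \cite{AO} found unbounded solutions when it has simple zeros. Degenerate cases are treated in \cite{LiangLi} and the references therein. See also the survey \cite{O98}.

For irrational $\omega$ the known results point in one direction. Ortega \cite{O01} proved that all solutions are bounded if $p$ is smooth and has non-zero mean. M.~Li and X.~Li \cite{LiLi} covered analytic forcings of zero mean when $\omega$ satisfies a Bruno condition. This leaves a natural question. As in the linear case, does the irrationality of $\omega$ imply boundedness for every smooth periodic forcing?

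We prove that it does not. For a dense set of pairs $(a,b)$ with irrational $\omega$ we construct $p\in C^\infty$ such that almost every solution of large amplitude is unbounded. To our knowledge these are the first unbounded solutions of \eqref{osc} with irrational $\omega$ and smooth periodic $p$. We also prove that they cannot exist if $\omega$ is Diophantine.

The difficulty is that the forcing generally creates some twist in the return map, and a very weak twist is enough to produce invariant curves. The twist must therefore be suppressed at all large amplitudes at once. Maps without twist and with wild orbits are provided by the method of Anosov and Katok \cite{AK,FKa}. That method uses arbitrary functions of two variables, whereas we only have the function $p(t)$. Our main technical result, Proposition~\ref{step}, closes this gap. It says that a small area-preserving error in the return map can be cancelled, up to higher order and up to conjugacy, by adding to $p$ narrow bumps placed along an orbit of the rotation.

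Composing small maps along a long orbit segment is an idea from the theory of universal maps \cite{NRT,Tur}. Berger, Gourmelon and Helfter \cite{BGH} combined it with Lie brackets and Fourier series. In those works the perturbations are free. Here they must come from a forcing, and the rotation number is prescribed. We also use an exact cancellation between the two zeros of a swing. A related cancellation appears, for rational $\omega$, in the work of Liang and Li \cite{LiangLi}.

Section~\ref{sec:results} contains the statements. Section~\ref{sec:map} describes the return map and Section~\ref{sec:gevrey} collects some estimates. The cancellation of errors is carried out in Section~\ref{sec:step}, and the theorems are proved in Section~\ref{sec:proofs}.

\section{Statement of the main results}\label{sec:results}

Given an irrational number $\alpha$, let $q_m$ be the denominators of its convergents, and let $\langle x\rangle$ denote the distance from $x$ to $\Z$. The number $\alpha$ is \emph{Diophantine} if $\langle j\alpha\rangle\geq\gamma j^{-\tau}$ for some $\gamma,\tau>0$ and all $j\geq1$. Otherwise it is \emph{Liouville}.

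\begin{defi}
$\mathcal L$ is the set of Liouville numbers for which there is $\nu\geq1$ with
\begin{equation}\label{growth}
\log\log q_m\leq(\log m)^\nu\quad\text{for all large }m.
\end{equation}
\end{defi}

For instance, $[0;a_1,a_2,\dots]\in\mathcal L$ if $a_{m+1}=2^{m^2}$ when $m$ is of the form $2^{2^i}$ and all other partial quotients equal $1$. The first partial quotients play no role, so $\mathcal L$ is dense in $\R$.

\begin{thmx}\label{A}
Assume that, for some integer $d\geq1$,
\[
\frac{d}{2\sqrt a}\in\Z\qquad\text{and}\qquad d\,\omega\in\mathcal L .
\]
Then there exist a $2\pi$-periodic function $p\in C^\infty(\R)$ of zero mean and a compact set $\mathcal K\subset\R^2$ such that, for almost every initial condition $(x(0),\dot x(0))\notin\mathcal K$, the solution of \eqref{osc} satisfies
\[
\limsup_{t\to\pm\infty}\big(|x(t)|+|\dot x(t)|\big)=+\infty,\qquad
\liminf_{t\to\pm\infty}\big(|x(t)|+|\dot x(t)|\big)<+\infty .
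\]
\end{thmx}

An example is $a=\frac14$, $b=\frac1{4\alpha^2}$ with $0<\alpha\in\mathcal L$. By homogeneity, the conclusion also holds for $\epsilon p$ with any $\epsilon>0$. One cannot ask that all solutions be unbounded, since a periodic solution always exists for irrational $\omega$ (see \cite{Dancer}).

The next result is a short consequence of Herman's last geometric theorem \cite{FK}.

\begin{thmx}\label{B}
If $\omega$ is Diophantine and $p\in C^\infty(\R)$ is $2\pi$-periodic, then all solutions of \eqref{osc} are bounded.
\end{thmx}

\begin{cor}\label{cor}
The conclusion of Theorem~\ref{A} holds for a dense set of pairs $(a,b)\in(0,\infty)^2$ for which $\omega$ is irrational and satisfies Bruno's condition. Moreover, let $\Theta(j)$ grow faster than every power of $j$. Then the conclusion holds for some pair such that $\langle j\omega\rangle\geq1/\Theta(j)$ for all large $j$.
\end{cor}

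Thus the theorem of \cite{LiLi} does not extend to $C^\infty$ forcings, and the polynomial lower bound in the hypothesis of Theorem~\ref{B} cannot be replaced by any weaker one. We do not decide every pair $(a,b)$ with Liouville $\omega$. Our proof uses both the rationality of $\sqrt a$ and the restriction \eqref{growth}, and we do not know whether they can be removed.

The following standard properties of the convergents will be used freely:
\begin{equation}\label{cf}
q_{m+2}\geq2q_m,\qquad \frac1{2q_{m+1}}<\langle q_m\alpha\rangle<\frac1{q_{m+1}},\qquad \langle j\alpha\rangle>\frac1{2q_m}\ \text{ if }0<j<q_m .
\end{equation}
In addition, any $q_m$ consecutive points of an orbit of the rotation by $\alpha$ on $\R/\Z$ meet every closed interval of length $2/q_m$.

\section{The successor map}\label{sec:map}

Until the end of Section~\ref{sec:A} we assume the hypotheses of Theorem~\ref{A}. We look for a forcing of period $2\pi/d$ and rescale time so that this period becomes $1$. Keeping the names $a,b$ for the new coefficients, the half periods $\tau_a=\pi/\sqrt a$ and $\tau_b=\pi/\sqrt b$ satisfy
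\[
\tau_a\in\Z,\qquad \alpha:=\tau_a+\tau_b=d\,\omega\in\mathcal L .
\]
Let $\T=\R/\Z$ and $\A=\T\times\R$, with coordinates $(\theta,u)$. We write
\[
\A_r=\{|u|\leq r\},\qquad \Omega=u^{-3}du\wedge d\theta,\qquad R(\theta,u)=(\theta+\alpha,u).
\]
The variable $u$ will be the inverse of the amplitude, and ``area'' refers to $\Omega$. A diffeomorphism is \emph{supported over} $J\subset\T$ if it is the identity outside $J\times\R$. Products of maps denote compositions. The letter $C$ stands for large constants depending only on $a$ and $b$. We fix a function $\chi:\R\to[0,1]$ with support in $(-2,2)$, equal to $1$ on $[-1,1]$, and such that $|\chi^{(k)}|\leq k!^2C^k$.

For $k\geq1$ let $\D_k$ be the group of $C^\infty$ diffeomorphisms of $\A$ of the form $(\theta+O(u^k),u+O(u^{k+1}))$ as $u\to0$. A map $\Phi$ is in $\D_k$ exactly when the operator $f\mapsto f\circ\Phi-f$ raises the order of vanishing on $u=0$ by at least $k$. Taking the commutator of two such operators we get
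\begin{equation}\label{filt}
\Phi\in\D_j,\ \Psi\in\D_k\quad\Longrightarrow\quad\Phi\Psi\Phi^{-1}\Psi^{-1}\in\D_{j+k}.
\end{equation}
In particular each $\D_k$ is normal in $\D_1$. It is also invariant under conjugation by $R$.

The forcing will be generated by a function $\eta\in C^\infty(\T)$, small in $C^4$, through the formulas
\begin{equation}\label{forcing}
\xi_a=\frac{\ddot\eta+b\eta}{2(b-a)},\qquad \xi_b=\frac{\ddot\eta+a\eta}{2(b-a)},\qquad p=\ddot\xi_a+a\xi_a=\ddot\xi_b+b\xi_b .
\end{equation}
For $\lambda\in\{a,b\}$ the solutions of $\ddot x+\lambda x=p$ other than $\xi_\lambda$ are
\begin{equation}\label{arc}
x(t)=\xi_\lambda(t)+\frac{\sin\sqrt\lambda\,(t-\theta)}{u\sqrt\lambda}.
\end{equation}
Such a solution vanishes with velocity $1/z$ at a time $t$ close to $\theta$ exactly when $(\theta,u)=\Psi_\lambda[\eta](t,z)$, where
\begin{equation}\label{psi}
\theta=t+\frac1{\sqrt\lambda}\arctan\frac{\sqrt\lambda\,z\xi_\lambda(t)}{1-z\dot\xi_\lambda(t)},\qquad
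u=\frac{z}{\sqrt{(1-z\dot\xi_\lambda(t))^2+\lambda z^2\xi_\lambda(t)^2}} .
\end{equation}
To work with global maps we multiply $\xi_\lambda$ and $\dot\xi_\lambda$ in \eqref{psi} by $\chi(z/3)$, which changes nothing on $\A_3$. Then $\Psi_\lambda[\eta]\in\D_1$. Define
\[
A[\eta]=\Psi_a[\eta]\,\Psi_b[\eta]^{-1},\qquad B[\eta]=A[-\eta]^{-1}A[\eta].
\]

\begin{lema}\label{lemB}
The following holds for functions $\eta$ that are small in $C^4$.
\begin{itemize}
\item[(a)] $B[\eta]\in\D_1$ preserves $\Omega$ on $\A_2$, and $B[-\eta]=B[\eta]^{-1}$.
\item[(b)] $B[\eta]$ is supported over $\operatorname{supp}\eta$, and $B[\eta(\cdot-\alpha)]=RB[\eta]R^{-1}$. If $\eta_1,\eta_2$ have disjoint supports, then $B[\eta_1+\eta_2]=B[\eta_1]B[\eta_2]$.
\item[(c)] There is an analytic function $\phi$, with $\phi(0)=0$ and $\phi'(0)=1$, such that $B[\eta](\theta,u)=(\theta+\phi(\delta u),u)$ whenever $|u|\leq2$ and $\eta$ equals the constant $\delta$ within distance $C|\delta|$ of $\theta$.
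\item[(d)] Suppose that a solution of \eqref{osc} has a negative arc, ending near the time $\theta$, given by \eqref{arc} with $\lambda=b$ and $0<u\leq2$. Then the parameters of its next negative arc are $F(\theta,u)$, where $F=RB[\eta]$. On these arcs and between them, $|x|+|\dot x|$ is comparable to $1/u$.
\end{itemize}
\end{lema}

\begin{proof}
Put $y=1/z$ and $v=1/u$. By \eqref{psi}, $v$ and $\sqrt\lambda(\theta-t)$ are the polar coordinates of the point $(y-\dot\xi_\lambda,\sqrt\lambda\,\xi_\lambda)$. Hence
\[
v\,dv\wedge d\theta=v\,dv\wedge dt+d(y-\dot\xi_\lambda)\wedge d\xi_\lambda=y\,dy\wedge dt,
\]
and $\Psi_\lambda$ preserves $\Omega$. The rest of (a) follows from the definition of $B$. Property (b) holds because $\Psi_\lambda[\eta]$ is supported over $\operatorname{supp}\eta$ and diffeomorphisms with disjoint supports commute.

If $\eta=\delta$, then $v^2=y^2+\lambda\xi_\lambda^2$. So $A[\eta]$ adds the constant $a\xi_a^2-b\xi_b^2$ to $v^2$, and $A[-\eta]^{-1}$ subtracts it. The displacement in $\theta$ is an analytic function of $\delta u$ with linear part $2(\xi_a-\xi_b)u=\delta u$. This proves (c).

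For (d), note that $\xi_\lambda$ is small in $C^1$, so the zeros of \eqref{arc} are simple and close to those of the sine. Matching position and velocity at the end of the negative arc, we see that the next positive arc has parameters $A[\eta](\theta,u)$. Adding $\tau_a$ to the first parameter gives the representation of $-x$ near the end of this arc, with $-\xi_a$ in place of $\xi_a$. A second matching applies the map $\Psi_b[-\eta]\Psi_a[-\eta]^{-1}=A[-\eta]^{-1}$. Finally, adding $\tau_b$ gives the parameters of the next negative arc. Since $\tau_a\in\Z$, the composition is $RB[\eta]$.
\end{proof}

The identity $B[-\eta]=B[\eta]^{-1}$ is the reason for the hypothesis on $a$. It allows us to undo a bump exactly.

\section{Estimates in Gevrey norms}\label{sec:gevrey}

Given a number $c\in(0,1]$, called the \emph{aspect}, we use the coordinates $(\vartheta,u)$ with $\vartheta=\theta/c$. The Hamiltonian vector field of $H$ and the Poisson bracket are
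\[
X_H=(-u^3H_u,\;u^3H_\vartheta),\qquad \{H_1,H_2\}=X_{H_1}H_2=u^3(H_{1,\vartheta}H_{2,u}-H_{1,u}H_{2,\vartheta}).
\]
Thus $DX_{H_2}X_{H_1}-DX_{H_1}X_{H_2}=X_{\{H_1,H_2\}}$. Note that for $\zeta=\zeta(\vartheta)$ the field $X_{\zeta/u}=(u\zeta,u^2\zeta')$ is smooth. For $\Lambda\geq1$ and a scalar or vector function $f$ of $(\vartheta,u)$ we set
\[
\|f\|_\Lambda=\sum_{k\geq0}\frac{\sup|D^kf|}{k!^2\Lambda^k},
\]
and we write $[f]_\Lambda$ for the same sum over $k\geq1$. Norms of this kind are studied in \cite{MS}. The supremum is taken over an annulus $\A_r$ with $1\leq r\leq3$. When maps are composed or inverted, the estimate of the result is understood on the annulus obtained by reducing $r$ by their displacement in $u$. If the aspect is lowered from $c$ to $c'$, the norm of a function does not increase, and the norm of the displacement $\Phi-\id$ of a map increases at most by the factor $c/c'$.

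\begin{lema}\label{G1}
We have $\|fg\|_\Lambda\leq\|f\|_\Lambda\|g\|_\Lambda$ and $\|Df\|_{2\Lambda}\leq3\Lambda\|f\|_\Lambda$. If $f=0$ on $u=0$, then $\|f/u\|_{2\Lambda}\leq3\Lambda\|f\|_\Lambda$. Finally,
\begin{equation}\label{comp}
\|f\circ\Phi\|_{\Lambda'}\leq\|f\|_\Lambda\qquad\text{if }[\Phi]_{\Lambda'}\leq1/\Lambda .
\end{equation}
\end{lema}

\begin{proof}
The first three estimates follow from Leibniz's rule, from $(k+1)^2\leq3\cdot2^k$ and from $f/u=\int_0^1f_u(\vartheta,tu)\,dt$. Fa\`a di Bruno's formula gives, for $k\geq1$,
\[
\frac{|D^k(f\circ\Phi)|}{k!}\leq\sum_{j\geq1}\frac{\sup|D^jf|}{j!}\sum_{\substack{k_1+\dots+k_j=k\\ k_i\geq1}}\ \prod_{i}\frac{|D^{k_i}\Phi|}{k_i!}.
\]
Since $k!\geq j!\,k_1!\cdots k_j!$, we obtain $\|f\circ\Phi\|_{\Lambda'}\leq\sum_{j\geq0}j!^{-2}\sup|D^jf|\,[\Phi]_{\Lambda'}^j$.
\end{proof}

A diffeomorphism $T$ is \emph{$\Gamma$-tame} if $|D^kT^{\pm1}|\leq k!^2\Gamma^k$ for all $k\geq1$. In that case \eqref{comp} gives $\|f\circ T\|_{2\Gamma\Lambda}\leq\|f\|_\Lambda$.

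\begin{lema}\label{G2}
Let $\Phi_j=\id+Y_j$, $1\leq j\leq L$, with $\|Y_j\|_\Lambda\leq\delta_j$ and $\delta=\sum\delta_j\leq1/(C\Lambda)$. The following bounds hold in the norm $\|\cdot\|_{C\Lambda}$, with $C$ independent of $L$.
\begin{itemize}
\item[(a)] $\Phi_L\cdots\Phi_1$ differs from $\id+\sum Y_j$ by at most $C\Lambda\delta^2$.
\item[(b)] $\Phi_1^{-1}$ differs from $\id-Y_1$, and the time-one map of the field $Y_1$ differs from $\id+Y_1$, by at most $C\Lambda\delta_1^2$.
\item[(c)] $\Phi_2\Phi_1\Phi_2^{-1}\Phi_1^{-1}$ differs from $\id+DY_2\,Y_1-DY_1\,Y_2$ by at most $C\Lambda^2\delta_1\delta_2\delta$.
\item[(d)] If $T$ is $\Gamma$-tame, then $T^{-1}\Phi_1T$ differs from $\id+(DT)^{-1}\,Y_1\circ T$ by at most $C\Lambda\delta_1^2$. In this item $C$ is replaced everywhere by $(C\Gamma)^C$.
\end{itemize}
\end{lema}

\begin{proof}
The partial products $P_j$ satisfy $P_j-\id=\sum_{i\leq j}Y_i\circ P_{i-1}$. If $\|P-\id\|_{2\Lambda}\leq\delta$, then $[P]_{2\Lambda}\leq1/\Lambda$. So \eqref{comp} and induction give $\|P_j-\id\|_{2\Lambda}\leq\delta$ for all $j$. Now (a) follows from Lemma~\ref{G1} and the identity
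\[
Y\circ P-Y=\int_0^1DY\big(\id+t(P-\id)\big)\,dt\ (P-\id).
\]
The same argument shows that the iteration $Z\mapsto-Y_1\circ(\id+Z)$ and Picard's iteration for the flow preserve the ball $\|Z\|_{2\Lambda}\leq\delta_1$. They converge uniformly and the norm is lower semicontinuous, so (b) follows as well. For (c), write the commutator as $\id+(\Phi_2\Phi_1-\Phi_1\Phi_2)\circ(\Phi_1\Phi_2)^{-1}$ and apply Taylor's formula of second order to
\[
\Phi_2\Phi_1-\Phi_1\Phi_2=(Y_2\circ\Phi_1-Y_2)-(Y_1\circ\Phi_2-Y_1).
\]
For (d), apply Taylor's formula to $T^{-1}(\id+Y_1)$ and compose with $T$.
\end{proof}

If $T$ preserves $\Omega$, then $(DT)^{-1}X_H\circ T=X_{H\circ T}$. For a real function $\zeta(\vartheta)$ we abbreviate $B_\zeta=B[c\,\zeta(\theta/c)]$.

\begin{lema}\label{G3}
If $\|\zeta\|_\Lambda\leq\delta\leq(c/C\Lambda)^C$, then $\|B_\zeta-\id-X_{\zeta/u}\|_{C\Lambda}\leq(C\Lambda/c)^C\delta^2$ on $\A_2$.
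\end{lema}

\begin{proof}
The functions $\xi_\lambda$ and $\dot\xi_\lambda$ have norm $\|\cdot\|_{8\Lambda}$ at most $C(\Lambda/c)^3\delta$. The expressions \eqref{psi} are analytic in $z\xi_\lambda$ and $z\dot\xi_\lambda$, and the norm is submultiplicative. Hence $\Psi_\lambda-\id$ equals $(z\xi_\lambda/c,\,z^2\dot\xi_\lambda)$ up to a remainder of size $(C\Lambda/c)^C\delta^2$. Apply Lemma~\ref{G2}(a),(b) to the four factors of $B_\zeta$ and use $2(\xi_a-\xi_b)=\eta$.
\end{proof}

\section{Cancelling an error with the forcing}\label{sec:step}

Set
\[
\epsilon_n=\exp\big(-(4/3)^n\big),\qquad\Lambda_n=e^{n^2},\qquad r_n=1+2^{-n}.
\]

\begin{defi}
An \emph{$(n,c)$-error} is a map $G\in\D_5$ that preserves $\Omega$ on $\A_{r_n}$ and satisfies $\|G-\id\|_{\Lambda_n}\leq\epsilon_n$ on $\A_{r_n}$, with aspect $c$.
\end{defi}

\begin{prop}\label{step}
There are constants $\kappa$, $n_0$, $C$ and $C_j$ with the following property. Let $n\geq n_0$, $m\geq3$ and
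\[
\ell=1/q_m,\qquad\ell'=1/q_{m+30n^2},\qquad\epsilon_n^{1/\kappa}\leq c\leq(\ell')^\kappa .
\]
For every $(n,c)$-error $G$ there exist $\eta\in C^\infty(\T)$ of zero mean and $h\in\D_1$ such that:
\begin{itemize}
\item[(a)] $\operatorname{supp}\eta\subset\{\ell'<|\theta|<\ell\}$ and $\|\eta\|_{C^j}\leq C_j\big(c\,(\ell')^{-j}+c^{-C-2j}\sqrt{\epsilon_n}\big)$ for all $j$.
\item[(b)] $h$ is the identity over $\{|\theta|<\ell'\}$. On $\A_{r_{n+1}}$ the maps $h^{\pm1}$ preserve $\Omega$ and are within $4^{-n}$ of the identity in the $C^1$ norm of the coordinates $(\theta,u)$.
\item[(c)] $h\,GR\,B[\eta]\,h^{-1}=G'R$, where $G'\in\D_5$. On $\A_{r_{n+1}}$ the map $G'$ preserves $\Omega$ and, with aspect $c$,
\[
\|G'-\id\|_{Ce^n\Lambda_n}\leq\epsilon_n^{7/5}.
\]
\end{itemize}
\end{prop}

The proof occupies the rest of the section. Write $\epsilon=\epsilon_n$, $\Lambda=\Lambda_n$ and $\mu=\lceil e^n\Lambda\rceil$. By \eqref{cf}, $\mu\leq1/\ell'\leq1/c$. We use the notation
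\[
f=O(\epsilon^\beta)\ \text{ if }\ \|f\|_{C\mu}\leq c^{-C}\epsilon^\beta,\qquad\quad f=O_\Lambda(\epsilon^\beta)\ \text{ if }\ \|f\|_{C\Lambda}\leq c^{-C}\epsilon^\beta .
\]
The constants $C$ do not depend on $\kappa$, which is chosen large at the end. The lemmas of Section~\ref{sec:gevrey} are nested only a bounded number of times, because long products are estimated in one stroke by Lemma~\ref{G2}(a). All displacements in $u$ are below $\sqrt c$. Hence the successive reductions of the annulus, including two cut-offs in $u$ of width $2^{-n}/C$, leave us with estimates on $\A_{r_{n+1}}$.

\subsection{Writing a word along a tower}

Let $J=(-14\ell',14\ell')$, $J_j=J+j\alpha$, $q=q_{m+10n^2}$ and $L\leq e^{3n^2}$. By \eqref{cf}, increasing the index by $10n^2$ multiplies a denominator by at least $2^{5n^2}\geq56L$. Therefore $\langle iq\alpha\rangle<L/q\leq\ell/2$ for $1\leq i\leq L$. Also $Lq<q_{m+20n^2}$, so $\langle j\alpha\rangle>28\ell'$ for $0<j\leq Lq$. We conclude that
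\[
J_0,J_1,\dots,J_{Lq}\ \text{ are pairwise disjoint},\qquad J_q,J_{2q},\dots,J_{Lq}\subset(-\ell,\ell).
\]
Consider a \emph{word} $W=B[\eta_L]\cdots B[\eta_1]$ with $\operatorname{supp}\eta_i\subset J$, and put
\begin{equation}\label{eta}
\eta=\sum_{i=1}^L\eta_i(\cdot-iq\alpha).
\end{equation}
For $1\leq j\leq Lq$ let $U_j=B[\eta_L]\cdots B[\eta_{\lceil j/q\rceil}]$. Define $h_1=R^jU_jR^{-j}$ over $J_j$ for these $j$, and $h_1=\id$ elsewhere. Then
\begin{equation}\label{tower}
h_1\,RB[\eta]\,h_1^{-1}=RW .
\end{equation}
Indeed, with $U_{Lq+1}=\id$, we have $U_j=U_{j+1}B[\eta_i]$ if $j=iq$ and $U_j=U_{j+1}$ otherwise. So the left-hand side equals $R$ over $J_1,\dots,J_{Lq}$. Over $J_0$ it equals $RU_1=RW$, and elsewhere it equals $R$.

\subsection{The word}\label{sec:word}

The word is made of two kinds of letters. The \emph{large letters} are $g$ and $g^{-1}$, where
\[
g=B\Big[\frac c\mu\,\chi\Big(\frac\theta{7\ell'}\Big)\Big].
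\]
Apply Lemmas~\ref{G3} and \ref{G2}(a) with aspect $\ell'$ and with $\Lambda$ replaced by a constant. For $|j|\leq\mu+3$ they give
\[
g^j(\theta,u)=\Big(\theta+\frac{jc}{\mu}\,u\,\chi\Big(\frac\theta{7\ell'}\Big),\ u+\frac{jc}{7\mu\ell'}\,u^2\chi'\Big(\frac\theta{7\ell'}\Big)\Big)+Y,\qquad\|Y\|_C\leq(\ell')^{-C}c^2 .
\]
In particular $g^j$ is within $c\,(\ell')^{-C}$ of the identity in $C^1$. With aspect $c$ the remainder has norm at most $(\ell')^{-C}c\leq1$, and the main term of $g^j-\id$ has bounded norm. So, with aspect $c$, these powers $g^j$ are $C$-tame. By Lemma~\ref{lemB}(c),
\begin{equation}\label{shear}
g^j(\vartheta,u)=\Big(\vartheta+\frac j\mu\,w(u),\,u\Big)\quad\text{for }|\theta|\leq3\ell',\qquad w(u)=\frac\mu c\,\phi\Big(\frac{cu}\mu\Big).
\end{equation}
The change of variable $u\mapsto w(u)$ is analytic and close to the identity on a fixed complex neighbourhood of $[-2,2]$.

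The \emph{small letters} are maps $B_\zeta$ with $\zeta=O(\sqrt\epsilon)$. For $\sigma=\pm1$ write $\Delta_\sigma\Phi=g^{-\sigma}\Phi g^\sigma\Phi^{-1}$. For $|l|\leq\mu$ and real functions $\zeta_1,\zeta_2$ define
\[
W_{l,\sigma}(\zeta_1,\zeta_2)=\Upsilon B_{\zeta_1}\Upsilon^{-1}B_{\zeta_1}^{-1},\qquad \Upsilon=g^{-\sigma l}\,(\Delta_\sigma^3B_{\zeta_2})\,g^{\sigma l}.
\]
By \eqref{filt}, $\Upsilon\in\D_4$ and $W_{l,\sigma}\in\D_5$. By Lemmas~\ref{G3} and \ref{G2},
\[
\Upsilon=\id+X_{H_2}+O(\epsilon),\qquad H_2=\sum_{j=0}^3(-1)^{3-j}\binom3j\frac{\zeta_2}u\circ g^{\sigma(l+j)} .
\]
With $H_1=\zeta_1/u$, Lemma~\ref{G2}(c) then gives
\begin{equation}\label{comm}
W_{l,\sigma}(\zeta_1,\zeta_2)=\id+X_{\{H_1,H_2\}}+O(\epsilon^{3/2}).
\end{equation}

Let $f_l(\vartheta)=O(\epsilon)$, $|l|\leq\mu$, be complex functions supported in $\{|\theta|<2\ell'\}$. They will be chosen in Section~\ref{sec:fourier}. For each pair $(l,\sigma)$ put
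\[
\zeta_1=\frac{f_l(\vartheta)}{2\ii\sigma\mu\sqrt\epsilon}\,e^{-\ii\sigma\mu\vartheta},\qquad \zeta_2=\sqrt\epsilon\,\chi\Big(\frac\theta{3\ell'}\Big)e^{\ii\sigma\mu\vartheta},
\]
and define, in any fixed order,
\[
W=\prod_{|l|\leq\mu,\ \sigma=\pm1}W_{l,\sigma}(\operatorname{Re}\zeta_1,\operatorname{Re}\zeta_2)\;W_{l,\sigma}(-\operatorname{Im}\zeta_1,\operatorname{Im}\zeta_2).
\]
By Lemma~\ref{lemB}(a) this is a word, of length $L\leq C\mu^2\leq e^{3n^2}$. It belongs to $\D_5$. Each letter occurs as often as its inverse, so the function \eqref{eta} has zero mean. The rest of assertion (a) is clear from the size of the two kinds of letters.

Let us compute the bracket for the complex functions $\zeta_1,\zeta_2$. Near the support of $f_l$, \eqref{shear} gives
\[
H_2=\sqrt\epsilon\,e^{\ii\sigma\mu\vartheta}\,\frac{\psi_l(u)}u,\qquad \psi_l=e^{\ii lw}(e^{\ii w}-1)^3 .
\]
Therefore
\[
\{H_1,H_2\}=\frac{f_l'}{2\ii\sigma\mu}\,(u\psi_l'-\psi_l)+\frac{f_l}2\,(2\psi_l-u\psi_l').
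\]
The two factors of $W$ indexed by $(l,\sigma)$ contribute the real part of this expression. The terms containing $f_l'$ cancel in the sum over $\sigma$. From \eqref{comm} and Lemma~\ref{G2}(a) we obtain
\begin{equation}\label{W}
W=\id+X_{K^*}+O(\epsilon^{3/2}),\qquad K^*=\operatorname{Re}\sum_{|l|\leq\mu}f_l\,(2\psi_l-u\psi_l').
\end{equation}

\subsection{Concentrating the error}

Let $h_0$ be the map obtained in place of $h_1$ when all the small letters are deleted. It does not depend on the functions $f_l$. Over each $J_j$ it is a translate of a power $g^k$ with $|k|\leq\mu+3$, so it is $C$-tame. Each $U_j$ is this power times a product of small letters conjugated by similar powers, and there are at most $L$ different maps $U_j$. Hence $h_1=h_0\tilde h$ with $\tilde h=\id+O(\sqrt\epsilon)$. Lemma~\ref{G2} now yields
\begin{equation}\label{G0}
G_0:=h_0Gh_0^{-1}=\id+O_\Lambda(\epsilon),\qquad h_1Gh_1^{-1}=G_0+O(\epsilon^{3/2}).
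\end{equation}

Write $G_0=\id+(y_1,y_2)$. Since $G_0\in\D_5$, the function
\[
E(\vartheta,u)=-\int_0^ut^{-3}y_1(\vartheta,t)\,dt
\]
is $u^3$ times a function of class $O_\Lambda(\epsilon)$. The first component of $X_E$ is $y_1$. The invariance of $\Omega$ reads $\det DG_0=(1+y_2/u)^3$, that is,
\[
\partial_\vartheta y_1+u^3\partial_u(y_2/u^3)=3(y_2/u)^2+(y_2/u)^3-\det D(y_1,y_2).
\]
The right-hand side is $u^3O(\epsilon^2)$. Dividing by $u^3$ and integrating from $u=0$ we get $y_2=u^3E_\vartheta+O(\epsilon^2)$. Thus
\begin{equation}\label{E}
G_0=\id+X_E+O(\epsilon^2).
\end{equation}

Next we move $E$ along the orbits of $R$ until it lies over $J$. Let $\chi_0=\chi(\theta/\ell')$ and
\[
S=\sum_{j\geq0}(E\circ R^{j+1})\prod_{i=0}^j(1-\chi_0\circ R^i),\qquad K=-\chi_0\cdot(E+S)\circ R .
\]
Every orbit segment of length $1/\ell'$ meets $[-\ell',\ell']$, so the terms with $j\geq1/\ell'$ vanish. The remaining products have norm $\|\cdot\|_\Lambda$ at most $(1+Cc/\ell')^{1/\ell'}\leq2$. Hence $S$ and $K$ are also of the form $u^3O_\Lambda(\epsilon)$. By construction $S=(1-\chi_0)\cdot(E+S)\circ R$. It follows that $S=0$ for $|\theta|\leq\ell'$, that $K$ is supported in $\{|\theta|<2\ell'\}$, and that
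\begin{equation}\label{coh}
(E+S)\circ R+K-S=0 .
\end{equation}

\subsection{Choice of the small letters and end of the proof}\label{sec:fourier}

The function $Z=-u^2\int_0^ut^{-3}K(\vartheta,t)\,dt$ satisfies $2Z-uZ_u=K$ and is of the form $u^3O_\Lambda(\epsilon)$. Since $|w|<2$ on our annulus, $f=Z/(e^{\ii w}-1)^3$ is $O_\Lambda(\epsilon)$. Cut $f$ off in $u$ near the boundary of the annulus and regard it as a $2\pi$-periodic function of $w$:
\[
f=\sum_{l\in\Z}f_l(\vartheta)\,e^{\ii lw}.
\]
This defines the functions $f_l$. They are supported in $\{|\theta|<2\ell'\}$. Integrating by parts $k$ times and using $(j+k)!\leq2^{j+k}j!\,k!$, we find
\[
\|f_l\|_{C\Lambda}\leq c^{-C}\epsilon\,\inf_{k\geq0}k!^2\Big(\frac{C\Lambda}{|l|}\Big)^k\leq c^{-C}\epsilon\,\exp\Big(-\sqrt{|l|/(C\Lambda)}\Big).
\]
On the other hand $\|e^{\ii lw}\|_{C\mu}\leq\exp(2\sqrt{|l|/\mu})$. As $\mu\geq e^n\Lambda$, the terms with $|l|>\mu$ have total norm at most $c^{-C}\epsilon\exp(-e^{n/2}/C)$. This is $O(\epsilon^2)$, because $e^{1/2}>4/3$. So $\sum_{|l|\leq\mu}f_l\psi_l=Z+O(\epsilon^2)$. Applying the operator $2-u\partial_u$ we get $K^*=K+O(\epsilon^2)$, and \eqref{W} becomes
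\begin{equation}\label{WK}
W=\id+X_K+O(\epsilon^{3/2}).
\end{equation}

Let $h_2\in\D_5$ be the time-one map of $X_S$, where $S$ is cut off in $u$ near the boundary of the annulus. Put $h=h_2h_1$. Both factors are the identity over $\{|\theta|<\ell'\}$. In the $C^1$ norm, $h^{\pm1}$ is within $c\,(\ell')^{-C}+c^{-C}\sqrt\epsilon$ of the identity, which proves (b). By \eqref{tower}, $hGRB[\eta]h^{-1}=G'R$ with
\[
G'=h_2\,(h_1Gh_1^{-1})\,(RWR^{-1})\,(Rh_2^{-1}R^{-1}).
\]
The four factors lie in $\D_5$ and preserve $\Omega$. By \eqref{G0}, \eqref{E}, \eqref{WK} and Lemma~\ref{G2},
\[
G'=\id+X_{S+E+(K-S)\circ R^{-1}}+O(\epsilon^{3/2}).
\]
The Hamiltonian in this formula vanishes by \eqref{coh}. Finally $c^{-C}\epsilon^{3/2}\leq\epsilon^{7/5}$ if $\kappa\geq10C$. This proves (c) and Proposition~\ref{step}.\qed

\section{Unbounded and bounded motions}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{A}}\label{sec:A}

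Iterating Proposition~\ref{step} keeps the successor map almost conjugate to $R$. From time to time we shall modify the conjugacy, so that it pulls the invariant circles up to higher and higher amplitudes.

\medskip\noindent\textbf{The lifting maps.}
Let $\rho_i=1-2^{-i}$ and $u_i=10^{-i}$. For each $i\geq1$ there are constants $\Gamma_i\geq1$, $\gamma_i>0$ and a $\Gamma_i$-tame diffeomorphism $P_i$ of the $(\vartheta,u)$-plane, preserving $u^{-3}du\wedge d\vartheta$, such that:
\begin{itemize}
\item the support of $P_i$ is a compact subset of $(\frac14,\frac34)\times(u_{i+1},\rho_{i+1})$, of area at most $2^{-i}$;
\item $P_i^{-1}$ maps the rectangle $\mathcal R_i=[\frac12-\gamma_i,\frac12+\gamma_i]\times[u_i,\rho_i]$ into $\{u<u_i/4\}$.
\end{itemize}
To construct it, use the canonical variables $\vartheta$ and $I=1/(2u^2)$. Let $P_i^{-1}$ be the time-one map of a constant multiple of the Hamiltonian $(\vartheta-\frac12)\,\chi((\vartheta-\frac12)/\gamma_i)\,\tilde\chi(I)$. For a suitable constant and a suitable Gevrey cut-off $\tilde\chi$, this map translates $\mathcal R_i$ by $8/u_i^2$ in the variable $I$. The area of its support is small if $\gamma_i$ is small. It is tame by Lemma~\ref{G2}(b), applied to short times, and \eqref{comp}.

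\medskip\noindent\textbf{The parameters.}
Since $\alpha$ is Liouville, we can choose inductively denominators $Q_i=q_{M_i}$, as large as we wish, with
\begin{equation}\label{liou}
\langle Q_i\alpha\rangle\leq Q_i^{-2i-2}.
\end{equation}
Let $s_i$ be the first integer $n$ with $\epsilon_n\leq Q_i^{-i}$, and let $t_i=\lceil(\log\log Q_i)^{\nu+1}\rceil$. We take $Q_i$ so large that
\[
t_{i-1}+\Gamma_i+i+2\leq s_i<t_i,\qquad Q_i\geq1/\gamma_i,\qquad\prod_{j\leq i}2\Gamma_jQ_j\leq Q_i^2 .
\]
With $M_0=0$ and $t_0=1$, define
\[
c_n=\begin{cases}1/(2Q_i)&\text{if }s_i\leq n<t_i,\\[2pt] \exp\big(-(4/3)^{n/2}\big)&\text{otherwise,}\end{cases}
\qquad\quad m_n=10n^3+M_i\quad\text{if }t_i\leq n<t_{i+1},
\]
and put $\ell_n=1/q_{m_n}$ and $\ell_n'=1/q_{m_n+30n^2}$. Note that $\ell_{n+1}\leq\ell_n'$. If the $Q_i$ grow fast enough, then $c_n$ is non-increasing and
\begin{equation}\label{limits}
\frac{\log c_n}{\log\epsilon_n}\to0,\qquad\frac{\log\ell_n'}{\log c_n}\to0\qquad\text{as }n\to\infty .
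\end{equation}
Indeed, monotonicity follows from $(4/3)^{s_i-1}<i\log Q_i$ and the size of $t_i$. The first quotient in \eqref{limits} is at most $2/i$ for $s_i\leq n<t_i$, and equals $(4/3)^{-n/2}$ otherwise. For the second one we use \eqref{growth}. If $s_i\leq n<t_i$, then
\[
\log\log(1/\ell_n')\leq\big(\log(M_{i-1}+40t_i^3)\big)^\nu,
\]
which is of order $(\log\log\log Q_i)^\nu$ for large $Q_i$. So the quotient is below $1/i$ if $Q_i$ is large. If $t_i\leq n<s_{i+1}$, then $\log M_i\leq C+\log\log Q_i\leq C+n^{1/(\nu+1)}$. Hence $\log\log(1/\ell_n')=o(n)$, whereas $\log\log(1/c_n)=\frac n2\log\frac43$.

By \eqref{limits}, Proposition~\ref{step} can be applied with $m=m_n$ and $c=c_n$ for all large $n$.

\medskip\noindent\textbf{The new conjugacies.}
Regard $P_i$ as a map of $\A$ by means of the aspect $c=1/(2Q_i)$. By \eqref{cf}, any $Q_i$ consecutive iterates of the interval $[0,c]$ are pairwise disjoint. Define
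\[
\Pi_i=\prod_{j=1}^{Q_i}R^jP_iR^{-j},\qquad V_i=R^{-1}\Pi_i^{-1}R\,\Pi_i=P_i^{-1}R^{Q_i}P_iR^{-Q_i}.
\]
The last equality holds because the factors with $0<j<Q_i$ cancel. Both maps preserve $\Omega$ and are the identity near $u=0$. The map $\Pi_i$ is $\Gamma_i$-tame and its support has area at most $2^{-i}$. By \eqref{cf} and \eqref{liou},
\begin{equation}\label{ell}
\ell_{t_i}\leq1/q_{M_i+1}\leq2Q_i^{-4},
\end{equation}
so $\Pi_i$ is the identity over $\{|\theta|<\ell_{t_i}\}$. The map $V_i$ is supported over $(0,c)$. In the variable $\vartheta$, $R^{Q_i}$ is a translation by at most $2Q_i^{-2i-1}$. So Lemma~\ref{G2} gives, for large $i$,
\begin{equation}\label{V}
\|V_i^{-1}-\id\|_{(C\Gamma_i)^C}\leq Q_i^{-2i}\leq\epsilon_{s_i}^{3/2}.
\end{equation}

\medskip\noindent\textbf{The iteration.}
Put $\hat V_n=V_i$ if $s_i\leq n<t_i$, and $\hat V_n=\id$ otherwise. We construct functions $\eta^n$, diffeomorphisms $T_n$ and $(n,c_n)$-errors $G_n$ such that
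\begin{equation}\label{state}
T_n\,RB[\eta^n]\,T_n^{-1}=G_nR\,\hat V_n,\qquad \operatorname{supp}\eta^n\subset\{|\theta|>\ell_n\},\qquad T_n=\id\ \text{ over }\{|\theta|<\ell_n\}.
\end{equation}
We start at $n=t_{i_0}$, with $i_0$ large, taking $\eta^n=0$ and $T_n=G_n=\id$.

Assume \eqref{state}. Let $\eta_n$, $h_n$ and $G'$ be given by Proposition~\ref{step} for $G=G_n$, and set $\eta^{n+1}=\eta^n+\eta_n$. The map $B[\eta_n]$ commutes with $T_n$. Since $c_n<\ell_n'$, the map $\hat V_n$ commutes with $B[\eta_n]$ and with $h_n$. Therefore
\[
(h_nT_n)\,RB[\eta^{n+1}]\,(h_nT_n)^{-1}=h_nG_nR\,B[\eta_n]\,h_n^{-1}\,\hat V_n=G'R\,\hat V_n .
\]
We define
\[
(T_{n+1},G_{n+1})=\begin{cases}
(h_nT_n,\ G'RV_i^{-1}R^{-1})&\text{if }n+1=s_i,\\
(\Pi_ih_nT_n,\ \Pi_iG'\Pi_i^{-1})&\text{if }n+1=t_i,\\
(h_nT_n,\ G')&\text{otherwise.}
\end{cases}
\]
Since $\Pi_iRV_i\Pi_i^{-1}=R$, \eqref{state} holds for $n+1$ in all cases. In words, $V_i^{-1}$ is added to the error at time $s_i$, the following steps make the forcing reproduce $V_i$, and at time $t_i$ the map $V_i$ is absorbed into the conjugacy.

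We must check that $G_{n+1}$ is an $(n+1,c_{n+1})$-error. The conjugation by $\Pi_i$ is estimated with aspect $c_n=1/(2Q_i)$. As $\Gamma_i\leq n$, it multiplies both the size of the error and the index of the norm by at most $(Cn)^C$. The passage to the aspect $c_{n+1}$ multiplies the size by at most $1/c_{n+1}$. The factor $RV_i^{-1}R^{-1}$ is controlled by \eqref{V}. For large $n$ these losses are affordable, since by \eqref{limits}
\[
(Cn)^C\,c_{n+1}^{-1}\,\epsilon_n^{7/5}+C\epsilon_{n+1}^{3/2}\leq\epsilon_{n+1},\qquad(Cn)^Ce^n\Lambda_n\leq\Lambda_{n+1}.
\]

By Proposition~\ref{step}(a) and \eqref{limits}, for any $j$ and $N$ we have $\|\eta_n\|_{C^j}\leq\ell_n^N$ when $n$ is large. Hence $\eta=\sum\eta_n$ belongs to $C^\infty(\T)$, has zero mean, and is small in $C^4$ if $i_0$ is large. We define $p$ by \eqref{forcing}. It also has zero mean.

\medskip\noindent\textbf{The orbits of $F=RB[\eta]$.}
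By Proposition~\ref{step}(b), $h_n^{\pm1}$ multiplies the coordinate $u$ by a factor within $4^{-n}$ of $1$. The map $\Pi_i$ only moves points of the band $u_{i+1}<u<\rho_{i+1}$. It follows that $T_n^{-1}(\A_{r_n})\subset\A_2$.

Let $z$ be a point of $\mathcal U=\{0<u<\frac12\}$ and put $z_n=T_nz$. As long as no $\Pi_i$ has moved the point, $0<u(z_n)<\rho_2$. If $\Pi_i$ is the last one that has moved it, then $0<u(z_n)<\rho_{i+2}$, because $t_i\geq i+2$. In particular $z_n\in\A_1$ for all $n$.

Now take $n=t_i$ with $i$ large. Since $\eta-\eta^n$ is supported in $\{|\theta|<\ell_n\}$, \eqref{state} gives
\[
T_nFT_n^{-1}=G_nR\,B[\eta-\eta^n].
\]
On $\A_{r_{n+1}}$ this map and its inverse are uniformly within $\ell_n^3$ of $R$ and $R^{-1}$, in the coordinates $(\theta,u)$. As $R$ is an isometry,
\begin{equation}\label{shadow}
|T_nF^jz-R^jz_n|\leq\ell_n^2\qquad\text{for }|j|\leq1/\ell_n .
\end{equation}
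Letting $i\to\infty$ we see that the whole orbit of $z$ stays in $\{0<u\leq2\}$. So it describes a solution of \eqref{osc}, by Lemma~\ref{lemB}(d).

The map $T_n^{-1}$ has Lipschitz constant at most $2\prod_{j\leq i}2\Gamma_jQ_j\leq2Q_i^2$ on $\A_{r_n}$. For $j=\pm1/\ell_n=\pm q_{m_n}$ we have $|R^jz_n-z_n|\leq\ell_n$. By \eqref{shadow} and \eqref{ell}, $|F^jz-z|\leq8Q_i^{-2}\to0$. Thus every $z\in\mathcal U$ is recurrent in the future and in the past.

All the conjugacies preserve area, so the set of points $z\in\mathcal U$ that are moved by $\Pi_i$ has area at most $2^{-i}$. By the Borel--Cantelli lemma, almost every $z\in\mathcal U$ is moved by only finitely many $\Pi_i$. For such a point, $u(z_n)$ stays in a compact subinterval of $(0,1)$. The points $R^jz_n$, $0\leq j<1/\ell_n$, meet every interval of length $2\ell_n$ of their horizontal circle. The rectangle $R(\mathcal R_i)$ has width $\gamma_i/Q_i\geq Q_i^{-2}$ in the variable $\theta$. By \eqref{ell} and \eqref{shadow}, for large $i$ there is $j\geq0$ with $T_nF^jz\in R(\mathcal R_i)$. Hence
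\[
u\big(\Pi_i^{-1}T_nF^jz\big)<u_i/4 .
\]
The earlier maps $\Pi_{i'}$ are the identity for $u\leq u_i$, and all the maps $h_k^{-1}$ together multiply $u$ by less than $2$. Therefore $u(F^jz)<u_i/2$. The same argument applies to negative $j$. We have proved that
\[
\liminf_{j\to\pm\infty}u(F^jz)=0\qquad\text{for almost every }z\in\mathcal U .
\]

Finally, a solution of \eqref{osc} with a large initial condition is relatively close to a free motion on a bounded time interval. So it has a negative arc with parameters in $\R\times(0,\frac12)$. The map that sends these parameters to $(x(0),\dot x(0))$ is locally Lipschitz, and therefore takes null sets to null sets. Theorem~\ref{A} now follows from Lemma~\ref{lemB}(d).\qed

\begin{rem}
The proof uses the equation only through Lemmas~\ref{lemB} and \ref{G3}. It therefore applies to the oscillator $\ddot x+ax=p(t)$, $x\geq0$, with elastic impacts at $x=0$. In that case one takes $\xi_a=\eta/2$ and $B[\eta]=\Psi_a[\eta]\Psi_a[-\eta]^{-1}$, and the successor map is $RB[\eta]$ with $\alpha=\tau_a$. No rationality condition is needed. For forcings of period $2\pi$, the conclusion of Theorem~\ref{A} holds whenever $1/(2\sqrt a)\in\mathcal L$.
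\end{rem}

\subsection{Proof of Theorem~\ref{B}}

We use Herman's last geometric theorem in the form proved by Fayad and Krikorian \cite{FK}. Let $F$ be a $C^\infty$ diffeomorphism of the annulus, isotopic to the identity, such that every essential simple closed curve meets its image. Then every smooth essential invariant circle with Diophantine rotation number is accumulated by other smooth essential invariant circles.

Return to the original time scale. Let $x$ be the solution with $x(t)=0$ and $\dot x(t)=1/z$, where $z>0$ is small. The function $X=zx$ has initial data $(0,1)$, and it solves first $\ddot X+aX=zp$ and then $\ddot X+bX=zp$. By the implicit function theorem, the passage to the next zero with positive velocity is a map
\[
F(t,z)=\big(t+2\pi\omega+O(z),\ z+O(z^2)\big)
\]
which is $C^\infty$ up to $z=0$. With $I=1/(2z^2)$, the form $F^*(I\,dt)-I\,dt$ is, up to sign, the differential of the action of the solution between the two zeros. Hence $F$ is exact symplectic for $z>0$.

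Replacing $p$ by $\lambda p$, $0\leq\lambda\leq1$, we join $F$ to a rotation through exact maps, so this isotopy is Hamiltonian. Multiply its Hamiltonian by a cut-off equal to $1$ near $z=0$. We obtain a diffeomorphism of $\{z\geq0\}$ that is exact for $z>0$ and coincides with $F$ near $z=0$. The substitution $z=y^2$ turns it into a $C^\infty$ diffeomorphism $\tilde F$ of the whole annulus, which commutes with $y\mapsto-y$. On the circle $\mathcal C=\{y=0\}$ it is the rotation by $2\pi\omega$.

An essential curve that avoids $\mathcal C$ meets its image, by exactness. Suppose that an essential curve meets $\mathcal C$ and is disjoint from its image. Then one of its complementary components $U$ satisfies $\tilde F(\overline U)\subset U$. The set $\overline U\cap\mathcal C$ is closed, non-empty and forward invariant under an irrational rotation, so it equals $\mathcal C$. But then $\mathcal C=\tilde F(\mathcal C)\subset U$, a contradiction.

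So Herman's theorem applies. The invariant circles that it provides are disjoint from $\mathcal C$, since the rotation is minimal. By symmetry, $F$ has invariant circles in $\{z>0\}$ accumulating on $z=0$. An unbounded solution would have zeros with arbitrarily large positive velocity. One of them would lie between two invariant circles, and then so would all its other zeros with positive velocity. The solution would be bounded, which is absurd.\qed

\subsection{Proof of Corollary~\ref{cor}}

Numbers $a$ with $\sqrt a$ rational are dense. For each of them we fix $d$, and the values of $b$ with $d\omega\in\mathcal L$ are dense. Condition \eqref{growth} implies $\sum q_m^{-1}\log q_{m+1}<\infty$. So $d\omega$ is a Bruno number, and hence so is $\omega$.

For the last assertion take $a=\frac14$, $d=1$ and $\omega>1$. Let all partial quotients of $\omega$ equal $1$, except $a_{M_i+1}=q_{M_i}^{\,i}$ for a rapidly increasing sequence $M_i$. Then $\omega$ is Liouville and $\log q_m\leq Cm^2$, so $\omega\in\mathcal L$. By \eqref{cf}, $\langle j\omega\rangle\geq1/(4j^{i+1})$ for $q_{M_i}\leq j<q_{M_{i+1}}$. It suffices to choose $M_i$ so large that $\Theta(j)\geq4j^{i+1}$ for all $j\geq q_{M_i}$.\qed

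\end{document}
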